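# Exact Transfer of Quantum Error Mitigation by Reference-State Randomized Error Cancellation in the Schwinger Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a version of global randomized error cancellation (GREC) for adiabatic evolution whose transfer between parameter regimes can be proved. The evolved state interferes with the state containing no fermions, and the existing rotation angles receive random shifts. For Pauli noise acting between Trotter slices, this removes bit-flip errors to all orders, whatever their correlations. If the remaining phase errors are permutation symmetric, one coefficient learned on a classical circuit mitigates exactly at every background field, mass and coupling. Other one- and two-qubit phase errors are compensated after polynomial training. For weak uniform depolarizing noise with $\Lambda$ expected faults in the original circuit, the sampling overhead is at most $e^{(8/3+o(1))\Lambda}$ for energies, and $e^{(4/3+o(1))\Lambda}$ for amplitudes or for energies with a shallow guiding state. Probabilistic error cancellation costs $e^{(4-o(1))\Lambda}$. No ancilla or controlled evolution is used. We also bound the bias under gate-level noise. All results are analytical.

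## I. Introduction

Lattice gauge theories with a topological term or a finite density are natural targets for quantum computers, because Euclidean Monte Carlo methods meet a sign problem there. The circuits involved are deep, and on present devices their outputs require quantum error mitigation (QEM) [1]. Probabilistic error cancellation (PEC) [2] is unbiased, but it needs a full noise model and has a large sampling overhead. Learning-based methods [3, 4] avoid the noise model by fitting a correction on classically solvable circuits.

### A. Problem-partitioning

A learning-based method divides parameter space into a learning region $\mathcal L$, where classical answers are available, and a prediction region $\mathcal P$, where they are not. Its value depends on whether a correction fitted in $\mathcal L$ remains valid in $\mathcal P$.

Kaikov, Saporiti, Sazonov and Tamaazousti [5] studied this question for GREC [4] applied to adiabatic evolution in the Schwinger model. Their simulations used six sites and a window of width $10^{-3}$ in the background field. They found evidence that the correction transfers across the phase transition and outperforms zero-noise extrapolation (ZNE). They did not bound the error, and the mitigated data did not resolve the transition point. Later work on this model combines symmetry verification with a fitted global rescaling [6], and is also numerical.

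### B. Applicability

Our method applies to any circuit that conserves particle number. It suits the Schwinger model because the random gates it needs already occur in the Coulomb term.

Several ingredients are known. Interference with a reference state gives amplitudes without controlled evolution [7]. Verified phase estimation [8] adds a check on the final state, and rescales the signal correctly to the extent that errors fail this check. Related echoes appear in [9, 10], and calibration of a rescaling factor on a trivial circuit appears in [11]. Random symmetry rotations suppress symmetry violation [12]. Selecting a coherence by a phase-weighted average is the principle of phase cycling and of character benchmarking [13]. The action of a channel on coherences with an empty state is described in [14].

To our knowledge, the new points are the isolation of this coherence by a quadratic number phase, the resulting transfer theorems, and the sampling exponents.

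### C. Goals

We prove three claims.

1. QEM learned on classical circuits transfers to the whole phase diagram at any lattice size (Theorems 1 and 2).
2. For depolarizing noise, its sampling exponent is smaller than that of PEC (Theorem 3). For dephasing, its exponent is optimal among black-box protocols at large depth (Theorem 4).
3. Faults inside the slices leave only a small, explicitly bounded bias (Theorem 5).

## II. Preliminaries

### A. GREC

GREC inserts random parametrized gates into a circuit and forms a linear combination of the noisy results. The coefficients are fitted to classical data in $\mathcal L$ and reused in $\mathcal P$. In [5] they are fitted separately for each time point and energy level.

### B. Adiabatic evolution

The algorithm of [15] prepares an eigenstate and evolves it while the background field $l_0$ is ramped. We write $U$ for the noiseless circuit up to a given time point, including a number-conserving preparation of the eigenstate from a basis state $|s\rangle$. The quantity to be recovered is
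$$E^{\rm ideal}=\langle s|U^\dagger HU|s\rangle .$$
Bias always refers to this value. Trotter and diabatic errors belong to the noiseless algorithm.

### C. The Schwinger model

Let $N$ be even, $\hat n=\sum_n(1-Z_n)/2$ and $h_n=(X_nX_{n+1}+Y_nY_{n+1})/2$. Up to a constant, the Hamiltonian used in [5] is [16]
$$
\begin{aligned}
H={}&x\sum_{n=0}^{N-2}h_n+\frac12\sum_{n<n'}(N-n'-1)Z_nZ_{n'}+\frac mg\sqrt x\sum_{n=0}^{N-1}(-1)^nZ_n\\
&+\sum_{n=0}^{N-2}\Big(\frac N4-\frac12\Big\lceil\frac n2\Big\rceil+l_0(N-n-1)\Big)Z_n+\lambda\Big(\hat n-\frac N2\Big)^2 .
\end{aligned}\tag{1}
$$
Let $\Pi_k$ project onto $\hat n=k$. The physical sector is $k=N/2$. The empty state $|0\rangle=|0\cdots0\rangle$ lies outside it and is an eigenstate of every term of (1).

A *slice* is any unitary commuting with $\hat n$. We fix its global phase so that it leaves $|0\rangle$ invariant. Every Trotter slice of (1) qualifies.

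With $B_n=e^{i\pi h_n/2}$ we have $h_n=(B_n-B_n^\dagger)/2i$. Hence, on the physical sector,
$$H=c_0+\sum_ac_aG_a,\qquad G_a\in\{Z_n,\;Z_nZ_{n'},\;B_n,\;B_n^\dagger\},\tag{2}$$
and each $G_a$ is a slice. We put $\|c\|=\sum_a|c_a|$.

## III. Method

### A. Key idea

Errors act on both sides of a density matrix, so their effect usually depends on the state. We store the computation in a coherence $|\chi\rangle\langle0|$, whose right-hand side is known at all times. A bit flip changes that side, and random phases then remove its contribution. A phase error leaves that side alone and acts on $|\chi\rangle$ as a diagonal matrix, which classical circuits can measure.

### B. Approach

For slices $U_1,\dots,U_L$ and a bit string $s$ of weight $k\ge1$, we estimate
$$A=\langle s|U_L\cdots U_1|s\rangle .$$
Energies follow in two ways.

*Echo.* By (2), $E^{\rm ideal}=c_0+\sum_ac_a\langle s|U^\dagger G_aU|s\rangle$. If $U$ has $L_U$ slices, each amplitude has $2L_U+1$ slices.

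*Guiding state.* Suppose a shallow number-conserving circuit $V$ prepares a state $|\phi\rangle=V|s\rangle$ that overlaps $|\chi\rangle=U|s\rangle$. We may then use the mixed estimator familiar from projector Monte Carlo,
$$E^{\rm mix}=c_0+\frac{\sum_ac_a\langle s|V^\dagger G_aU|s\rangle}{\langle s|V^\dagger U|s\rangle},\tag{3}$$
which runs $U$ only once. Let $\chi_\perp$ be the part of $\chi$ orthogonal to the eigenspace of an eigenvalue $E$. Since $(H-E)\chi=(H-E)\chi_\perp$,
$$|E^{\rm mix}-E|\le\frac{\|(H-E)\phi\|\,\|\chi_\perp\|}{|\langle\phi|\chi\rangle|}.$$
Thus (3) is exact whenever the noiseless evolution yields an eigenstate.

### C. Procedure

One shot consists of four steps.

1. Prepare $(|s\rangle+|0\rangle)/\sqrt2$ with a Hadamard gate and $k-1$ CX gates.
2. Draw $\alpha_j,\beta_j$ independently and uniformly from $[0,2\pi)$ for $j=1,\dots,L+1$, and put $T_j=e^{-i(\alpha_j\hat n+\beta_j\hat n^2)}$. Apply $T_1U_1,\dots,T_LU_L$ in this order.
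3. Apply $T_{L+1}$, undo the preparation and read all qubits. This measures $M=|s\rangle\langle0|+|0\rangle\langle s|$, with outcome $y\in\{0,\pm1\}$.
4. Record $\xi=2y\exp\big[i\sum_j(\alpha_jk+\beta_jk^2)\big]$.

The *twirls* $T_j$ contain only $Z_n$ and $Z_nZ_{n'}$ rotations. These already occur in every Trotter slice of (1), so a twirl changes RZ angles and adds no entangling gate to the slice.

The *training circuit* has the same gates with all physical angles set to zero, so that $A=1$. Its mean signal $F$ gives the single coefficient $\eta=1/F$. The mitigated estimate of $A$ is the sample mean of $\eta\xi$.

## IV. Analytical framework

### A. Intrinsic noise model

We write Pauli errors as $X^uZ^z$ with $u,z\in\{0,1\}^N$. An error $(u_0,z_0)$ follows the preparation, and an error $(u_j,z_j)$ follows $T_jU_j$. An error $(u_{L+1},z_{L+1})$ follows $T_{L+1}$ and precedes an ideal measurement of $M$. Pauli faults in the Clifford preparation and readout circuits, including flipped readout bits, can be propagated to these positions.

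The joint law of the errors is arbitrary, except that it does not depend on the rotation angles. Faults inside a slice are treated in Sec. V D.

Let $\mathcal G$ be the event that $u_1=\dots=u_L=0$ and $u_0,u_{L+1}\in\{0,s\}$. We call the noise *balanced* if the probabilities of the error patterns in $\mathcal G$ are unchanged when the sites of any one $z_j$, $1\le j\le L$, are permuted. Patterns outside $\mathcal G$ are unrestricted.

Identical single-qubit Pauli channels on all qubits are balanced, as is $ZZ$ dephasing of equal strength on all pairs. The property survives if the strength of such noise fluctuates between slices or shots, with arbitrary temporal correlations.

### B. Added noise

For unbalanced noise we also insert phase flips, as in PEC. Given real weights $q(z)$, after each slice we apply $Z^z$ with probability $|q(z)|/\|q\|_1$ and multiply $\xi$ by $\|q\|_1\operatorname{sgn}q(z)$. These insertions also only shift RZ angles. We define
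$$C(t)=\sum_zq(z)(-1)^{z\cdot t},\qquad t\in\{0,1\}^N.$$

### C. Performance metrics

The bias is $|\mathbb E\xi/F-A|$, and the sampling overhead is $\mathcal C=\mathbb E|\xi|^2/|F|^2$. The mean of $\xi/F$ over $n_{\rm sh}$ shots has variance at most $\mathcal C/n_{\rm sh}$. Sampling the terms of (2) with probabilities $|c_a|/\|c\|$ gives the echo energy with variance at most $\|c\|^2\mathcal C/n_{\rm sh}$.

Learning $F$ costs the same order of shots. If the target and training averages lie within $\delta|F|$ of $FA$ and $F$, respectively, their ratio lies within
$$2\delta/(1-\delta)\tag{4}$$
of $A$.

## V. Results

### A. Exact transfer

**Lemma 1.** For $k\ge1$ and every operator $\rho$,
$$\mathbb E_{\alpha,\beta}\big[e^{i(\alpha k+\beta k^2)}\,T\rho T^\dagger\big]=\Pi_k\,\rho\,|0\rangle\langle0|=:\mathsf P(\rho).$$

*Proof.* The block $\Pi_a\rho\Pi_b$ survives the average exactly when $a-b=k$ and $a^2-b^2=k^2$. Dividing gives $a+b=k$, so $a=k$ and $b=0$. ∎

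**Theorem 1.** For any joint law of the errors,
$$\mathbb E\xi=\mathbb E\Big[1_{\mathcal G}\,(-1)^{(z_0+z_{L+1})\cdot s}\,\langle s|Z^{z_L}U_L\cdots Z^{z_1}U_1|s\rangle\Big].\tag{5}$$
If the noise is balanced, then
$$\mathbb E\xi=F\,A,\tag{6}$$
where $F$ is real and does not depend on $U_1,\dots,U_L$.

*Proof.* Fix the errors and average over the angles. By Lemma 1, each twirl together with its phase in $\xi$ becomes $\mathsf P$. This map commutes with conjugation by a slice.

Let $P=X^{u_0}Z^{z_0}$ act on the initial state. The components $P|s\rangle\langle s|P^\dagger$ and $P|0\rangle\langle0|P^\dagger$ have equal particle numbers on both sides, so $\mathsf P$ removes them. The component $P|s\rangle\langle0|P^\dagger$ survives only if $u_0=0$, and $P|0\rangle\langle s|P^\dagger$ survives only if $u_0=s$. The result is
$$\tfrac12\,1_{u_0\in\{0,s\}}\,(-1)^{z_0\cdot s}\,|s\rangle\langle0|.$$

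Slice $j$ and its error map $|\chi\rangle\langle0|$ to $X^{u_j}Z^{z_j}U_j|\chi\rangle\langle u_j|$. The next $\mathsf P$ removes this unless $u_j=0$, in which case it equals $Z^{z_j}U_j|\chi\rangle\langle0|$.

For the readout error $P=X^uZ^z$, direct evaluation gives
$$\operatorname{Tr}\big(MP|\chi\rangle\langle0|P^\dagger\big)=1_{u\in\{0,s\}}(-1)^{z\cdot s}\langle s|\chi\rangle .$$
Multiplying these factors and averaging over the errors proves (5).

For balanced noise, each $Z^{z_j}$ with $1\le j\le L$ in (5) may be replaced by its average over site permutations. That average is diagonal, and its entry at a string $t$ depends only on the weight of $t$. On the sector $\hat n=k$ it is therefore a real scalar. All these scalars factor out of the matrix element, which proves (6). ∎

Whenever $F\ne0$, the coefficient $\eta=1/F$ therefore removes the bias exactly. It does not depend on $l_0$, $m/g$, $x$ or the ramp, and the proof uses neither a gap nor analyticity in these parameters. The mitigated lines have the same mean as the noiseless ones. With enough shots, they locate a transition whenever the noiseless algorithm does. In (3) the factor $F$ cancels between circuits of equal length, so no training is needed there.

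### B. Unbalanced noise

Now let the errors be independent, with the same law $p(u,z)$ after every slice. If there are several types of slice, each is treated separately. Define the diagonal matrix
$$D(t)=\sum_zp(0,z)(-1)^{z\cdot t}.$$
With the insertions of Sec. IV B, equation (5) becomes
$$\mathbb E\xi=f_0\,\langle s|(CD)U_L\cdots(CD)U_1|s\rangle.\tag{7}$$
Here $f_0=f_0(s)$ is the signal at $L=0$, which contains all preparation and readout errors. We assume it is nonzero. By (7), $C(t)D(t)$ is the ratio of the signals of two classical circuits on input $t$: one with a single identity slice and one with none.

**Theorem 2.**

(a) Suppose $|C(t)D(t)/f-1|\le\delta$ for some $f\neq0$ and all $t$ of weight $k$. Then, for all choices of slices,
$$\big|\mathbb E\xi/(f_0f^L)-A\big|\le(1+\delta)^L-1 .$$

(b) Suppose $D>0$ and $\ln D$ has degree at most two in $t$. Suppose $\ln D$ is known to accuracy $\delta_0$ on the $N(N+1)/2$ strings of weight one and two. Then one can efficiently construct and sample insertions for which (a) holds with $1+\delta=e^{3k^2\delta_0/2}$. In particular, exact training data give zero bias.

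*Proof.* (a) On the sector, $CD/f=1+\Delta$ with $\Delta$ diagonal, so $\|\Delta\|\le\delta$. Expand (7) in powers of $\Delta$. The term without $\Delta$ is $A$, and the terms with $r$ factors contribute at most $\binom Lr\delta^r$.

(b) Let $d_n$ and $d_{nn'}$ be the values of $\ln D$ on strings of weight one and two. For $t$ of weight $k$,
$$\ln D(t)=\sum_{n<n'}d_{nn'}t_nt_{n'}-(k-2)\sum_nd_nt_n+\frac{(k-1)(k-2)}2\ln D(0).$$
By linearity, it suffices to check this for the functions $1$, $t_n$ and $t_nt_{n'}$, where it is immediate. The last term is constant. Replacing the $d$'s by their estimates changes the other terms by at most $[\binom k2+k|k-2|]\delta_0\le\frac32k^2\delta_0$.

On the sector, write the estimated function as a constant plus $\sum_z\gamma_zZ^z$, with $z$ of weight one or two. Choose
$$C=\prod_ze^{-\gamma_zZ^z}=\prod_z\big(\cosh\gamma_z-Z^z\sinh\gamma_z\big).\tag{8}$$
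The factors can be sampled independently, with total weight $e^b$, where $b=\sum_z|\gamma_z|$. For a suitable $f$, the ratio $CD/f$ lies between $e^{-3k^2\delta_0/2}$ and $e^{3k^2\delta_0/2}$. ∎

Part (b) covers products of arbitrary one- and two-qubit Pauli channels on disjoint sets of qubits. These may be composed with independent $Z_n$ and $Z_nZ_{n'}$ errors of arbitrary rates, provided all error probabilities are below $1/2$.

Bias $O(\delta_*)$ requires $\delta_0=\delta_*/(Lk^2)$. If the training signals are bounded below by a constant, Hoeffding's inequality shows that $O(N^6L^2\delta_*^{-2}\log N)$ shots suffice with high probability. The sums $\sum_nZ_n$ and $\sum_{n<n'}Z_nZ_{n'}$ are constant on the sector and can be subtracted in (8). Only the inhomogeneity of the phase errors then contributes to $b$.

### C. Quantum computational cost

Suppose that after each slice qubit $n$ undergoes a depolarizing channel that contracts its Bloch vector by $e^{-\epsilon_n}$. Put
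$$\tau_n=L\epsilon_n,\qquad\Theta=\sum_n\tau_n,\qquad\tau=\max_n\tau_n .$$
Viewed as a Poisson process, this noise produces $\Lambda_L=3\Theta/4$ Pauli faults on average in the $L$ slices. Preparation and readout errors are independent of it.

Rescaling alone would cost $e^{2\Lambda_L}$. We gain more because most faulty shots return $y=0$ and add nothing to $\mathbb E|\xi|^2$. The next lemma makes this rigorous for every circuit. It is in the spirit of the improved hypercontractivity inequality of [17], and we prove it directly.

**Lemma 2.** Let $\mathcal N$ consist of $L$ arbitrary unitaries, each followed by the noise above. For every state $\rho$ and unit vector $\phi$,
$$\langle\phi|\mathcal N(\rho)|\phi\rangle\le e^{-\Theta(1/2-\sqrt\tau/3)} .$$

*Proof.* Regard $\mathcal N$ as continuous depolarization at rates $\tau_n$ over a time $r\in[0,1]$, interrupted by unitaries. Let $S(r)=-\ln\operatorname{Tr}\rho(r)^2$, which the unitaries do not change.

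Give each Pauli string $P$ the probability $(\operatorname{Tr}P\rho)^2/(2^N\operatorname{Tr}\rho^2)$ and the weight $w(P)=\sum_{n:P_n\ne1}\tau_n$. Then $S'=2\,\mathbb Ew$.

Let $\mathcal D_\theta$ denote depolarization for a time $\theta>0$. It replaces qubit $n$ by the maximally mixed state with probability $1-e^{-\theta\tau_n}$. Replacing a set of $j$ qubits gives a state whose overlap with $\rho$ is $2^{-j}$ times the purity of a marginal, hence at most $2^{-j}$. Therefore
$$\mathbb Ee^{-\theta w}=e^S\operatorname{Tr}\big(\rho\,\mathcal D_\theta(\rho)\big)\le e^S\prod_n\frac{1+e^{-\theta\tau_n}}2\le e^{S-\theta\Theta/2+\theta^2\tau\Theta/8},$$
where we used $\cosh a\le e^{a^2/2}$. Jensen's inequality gives $\mathbb Ew\ge\Theta/2-S/\theta-\theta\tau\Theta/8$. Optimizing over $\theta$ yields
$$S'\ge\Theta-\sqrt{2\tau\Theta S}.$$

Let $r_0$ be the last time in $[0,\frac12]$ with $S(r_0)\ge\Theta r_0$. It exists because $S(0)\ge0$. On $(r_0,\frac12]$ we have $S'\ge\Theta(1-\sqrt{2\tau r})$, so
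$$S(\tfrac12)\ge\frac\Theta2-\Theta\int_0^{1/2}\sqrt{2\tau r}\,dr=\Theta\Big(\frac12-\frac{\sqrt\tau}3\Big).$$

The adjoint of the second half of $\mathcal N$ has the same form, so the same bound holds for its action on $|\phi\rangle\langle\phi|$. The Cauchy–Schwarz inequality at $r=\frac12$ completes the proof. ∎

**Theorem 3.** Let $k=N/2$, let $\gamma_n=\frac12\ln\frac{1+e^{\epsilon_n}}2$, and let $\bar\gamma$ be a median of the $\gamma_n$. With the insertions $C=\prod_ne^{-(\gamma_n-\bar\gamma)Z_n}$, the estimator is unbiased and
$$\mathcal C\le\frac8{f_0^2}\exp\Big[\frac43\Lambda_L\Big(1+\frac{\sqrt\tau}3\Big)+2Lb\Big],\qquad b=\sum_n|\gamma_n-\bar\gamma| .\tag{9}$$
For uniform noise, $b=0$ and no insertions are needed.

*Proof.* Put $\omega_n=e^{-\epsilon_n}$. Qubit $n$ contributes to $D(t)$ the factor $\omega_n$ if $t_n=1$, and $(1+\omega_n)/2$ if $t_n=0$. Thus
$$D=\prod_n\sqrt{\omega_n(1+\omega_n)/2}\;e^{\gamma_nZ_n}.$$
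Since $\sum_nZ_n=0$ on the physical sector, $CD$ is a scalar there, and (7) gives $\mathbb E\xi=FA$. From $(1+\omega)/2\ge\sqrt\omega$ we obtain $|F|\ge|f_0|e^{-3\Theta/4}$.

Next, $\mathbb E|\xi|^2=4e^{2Lb}\Pr(y\ne0)$. For fixed angles, insertions and boundary errors, the event $y\neq0$ corresponds to a projector of rank two. Lemma 2 gives $\Pr(y\ne0)\le2e^{-\Theta(1/2-\sqrt\tau/3)}$. Dividing by $F^2$ and using $\Theta=4\Lambda_L/3$ proves (9). ∎

Let $\Lambda$ be the mean number of faults in the original circuit $U$. Consider uniform noise with $\Lambda=o(N)$, so that $\tau\to0$, and let $L_U\to\infty$. The echo has $\Lambda_L=(2+1/L_U)\Lambda$, while (3) has $\Lambda_L=(1+o(1))\Lambda$ if $V$ has $o(L_U)$ slices. Up to the prefactor $8/f_0^2$,
$$\mathcal C_{\rm echo}\le e^{(8/3+o(1))\Lambda},\qquad\mathcal C_{\rm guided}\le e^{(4/3+o(1))\Lambda}.\tag{10}$$
Forming the ratio (3) near an eigenstate costs a further factor of order $|\langle\phi|\chi\rangle|^{-2}$.

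For pure dephasing, let each qubit's coherence decay by $e^{-\epsilon}$ per slice, so that $\Lambda_L=NL\epsilon/2$. At half filling with ideal preparation and readout, $F=e^{-\Lambda_L}$ and $\mathcal C\le4e^{2\Lambda_L}$. This exponent is optimal for $\Lambda_L\gg N$ in the following sense.

**Theorem 4.** Consider protocols that use the dephased circuit as a black box. They may insert diagonal gates between slices and apply arbitrary noiseless operations before and after each run, with ancillas and quantum memory. For even $L$, there are two number-conserving circuits with $A=1$ and $A=-1$ that such a protocol cannot distinguish with probability $2/3$ in fewer than $2^{-N}e^{2\Lambda_L}/18$ runs.

*Proof.* Let $\bar s$ be the complement of the half-filled string $s$. Each slice exchanges $|s\rangle$ and $|\bar s\rangle$ and fixes all other basis states. The last slice also applies $Q_\sigma$, which multiplies these two states by $\sigma=\pm1$. Then $A=\sigma$.

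Let $v$ be the sum modulo two of the errors $z_j$ with $j$ odd, and let $\zeta$ be the sum of all of them. Following each basis state through the circuit shows that a run implements $Z^\zeta Q_{\sigma(-1)^{|v|}}$, times a known diagonal unitary from the inserted gates. Every run can therefore be simulated from one independent sample of $(\zeta,\sigma(-1)^{|v|})$.

Put $\omega=e^{-L\epsilon/2}$ and $\kappa(\zeta)=\mathbb E[(-1)^{|v|}\mid\zeta]$. The function $\kappa$ factorizes over sites. A site has $\zeta_n=0$ with probability $(1+\omega^2)/2$ and then contributes $2\omega/(1+\omega^2)$. Otherwise it contributes zero. Hence
$$\mathbb E\kappa^2=\Big(\frac{2\omega^2}{1+\omega^2}\Big)^N\le2^Ne^{-2\Lambda_L}.$$
The Bhattacharyya coefficient of the two sample laws is $\mathbb E\sqrt{1-\kappa^2}\ge1-\mathbb E\kappa^2$. For $n_{\rm sh}$ samples, the squared total variation distance is thus at most $2n_{\rm sh}\mathbb E\kappa^2$. Success probability $2/3$ requires this distance to be at least $1/3$, which gives the claim. ∎

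### D. Gate-level noise

Two bit flips can undo each other before a twirl detects them. We now bound this effect.

Compile each slice into number-conserving rotations, with its twirl contained in a layer of diagonal rotations. Allow independent Pauli faults anywhere between the rotations. Preparation and readout are noiseless, and each contains a twirl.

Call a fault *flipping* if $u\ne0$, and let $\mu$ bound the sum of the flipping probabilities in a slice. Assume the other faults are balanced in the following sense. The probability-weighted sum of the faulty versions of $U_j$ that contain no flipping fault equals $fU_j$ on the sector, with $0<f\le1$.

**Theorem 5.** If $\mu\le f/2$, then
$$\big|\mathbb E\xi/f^L-A\big|\le(1+\nu)^L-1,\qquad\nu=\frac{5\mu^2}{2f^2}.$$

*Proof.* Call a slice clean if it has no flipping fault. Its faults then commute with $\hat n$ and with the diagonal layer, so its twirl is intact. On average it acts as $\mathsf P$ followed by $fU_j$. The pattern in which all slices are clean contributes $f^LA$.

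In any other pattern, each maximal run of $r$ unclean slices lies between two maps $\mathsf P$. For a realization $\tilde U$ of the run, the vector $\chi$ in $|\chi\rangle\langle0|$ is multiplied, up to a phase, by $\overline{\langle0|\tilde U|0\rangle}\,\Pi_k\tilde U\Pi_k$. This has norm at most one, so the averaged run has norm at most $\mu^r$.

If the run contains exactly one flipping fault, $\tilde U|0\rangle$ has nonzero particle number and the contribution vanishes. For $r=1$ the bound therefore improves to $\mu^2/2$.

Relative to $f^r$, the runs starting at a given slice have total weight at most $\mu^2/(2f)+\sum_{r\ge2}(\mu/f)^r\le\nu$. A pattern is determined by the starting points and lengths of its runs. Summing over the nonempty patterns gives at most $(1+\nu)^L-1$. ∎

With $\mu=O(\Lambda_L/L)$ and $\Lambda_L^2\ll L$, the bias is $O(\Lambda_L^2/L)$.

*The noise model of [5].* There, each RZ gate suffers a $Z$ flip with probability $p$. Compile a $ZZ$ rotation as CX, RZ, CX. The diagonal layer then has one $Z$ fault location per site and one $ZZ$ location per pair.

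Compile a hopping gate as
$$e^{-i\theta h}=K^\dagger\big[{\rm RX}(\theta)\otimes{\rm RZ}(\theta)\big]K,\qquad K={\rm CX}\,({\rm SX}\otimes{\rm SX}),$$
with ${\rm RX}(\theta)\propto{\rm RZ}(\frac\pi2)\,{\rm SX}\,{\rm RZ}(\theta+\pi)\,{\rm SX}\,{\rm RZ}(\frac\pi2)$. Its four RZ faults are equivalent to $Y$ on the control before the gate, and to $XX$, $YY$, or $Y$ on the control after it. All four are flipping. Theorem 5 therefore applies with
$$\mu=4(N-1)p,\qquad f=(1-p)^{4(N-1)}(1-2p)^{N/2+N^2/4}.$$

Take the values of [5]: $N=6$, $p=10^{-6}$, $x=0.04$, $m/g\le10$, $0\le l_0\le1.834$ and at most $101$ Trotter slices. Treat the eigenstate preparation and its inverse as noiseless. Then $L\le203$, and the bound of Theorem 5 is below $2.1\times10^{-7}$.

The hopping, $ZZ$, mass and remaining $Z$ terms give $\|c\|\le0.2+10+12+32.1<55$. By (4), the noise-induced systematic error is below $2.4\times10^{-5}$ per level, including that of the training circuit.

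The errors reported in [5], summed over two levels, are $0.002$ and $0.026$ for adiabatic GREC, and $0.158$ and $0.102$ for ZNE. Those are total errors at $10^4$ shots. Our bound concerns only the systematic error from noise, and resolving it would take many more shots.

### E. Comparison with other methods

Under uniform depolarizing noise, PEC on the original circuit has overhead $[(3e^\epsilon-1)/2]^{2NL_U}=e^{(4-o(1))\Lambda}$ and requires the error rates. Both bounds in (10) have a smaller exponent, even though the echo doubles the depth, and neither requires the rates.

Combining PEC with symmetry verification also lowers the exponent. In the form studied in [18], pairs of detectable errors remain as a bias, whereas Theorem 1 removes them at every order.

Tensor-network mitigation reaches about $e^{2\Lambda}$ [19]. This is below our echo bound and above our guided bound. It needs a full noise model and a classical contraction whose truncation is not guaranteed to be accurate for general circuits.

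Verified phase estimation has cost about $e^{\Lambda_L}$ under the assumption that every error fails verification [8]. Theorems 1 and 3 make no such assumption and hold for every number-conserving circuit.

## VI. Conclusion

### A. Summary

For balanced Pauli noise between slices, one coefficient learned on a classical circuit gives unbiased energy lines throughout the phase diagram of the Schwinger model. For unbalanced noise, the residual on classical circuits bounds the error on all number-conserving circuits, and one- and two-qubit phase errors need only polynomial training. For weak uniform depolarizing noise, the sampling exponent falls from the PEC value $4$ to $8/3$, or to $4/3$ with a guiding state.

The cost remains exponential in the number of faults. The prefactor $\|c\|^2$ can exceed the variance of a direct energy measurement, so the sampling advantage concerns large $\Lambda$. Exactness also requires angle-independent noise between slices, and at the gate level we prove only the bound of Theorem 5.

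### B. Outlook

Lemma 1 does not use the Pauli structure. Between two twirls, a channel with Kraus operators $K_i$ acts as $\sum_i\overline{\langle0|K_i|0\rangle}\,\Pi_kK_i\Pi_k$. For uniform amplitude damping this is again a scalar, and other non-Pauli noise deserves study. It remains open whether $8/3$ and $4/3$ are optimal for depolarizing noise, and whether the gate-level bias can be removed at the same cost.

## References

[1] Z. Cai et al., Rev. Mod. Phys. **95**, 045005 (2023).

[2] K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017).

[3] P. Czarnik et al., Quantum **5**, 592 (2021); A. Strikis et al., PRX Quantum **2**, 040330 (2021).

[4] V. Sazonov and M. Tamaazousti, Phys. Rev. A **105**, 042408 (2022).

[5] O. Kaikov, T. Saporiti, V. Sazonov and M. Tamaazousti, arXiv:2507.06601.

[6] A. Tomlinson, G. Van Goffrier, B. Chakraborty and Z. Cai, arXiv:2608.21103.

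[7] S. Lu, M. C. Bañuls and J. I. Cirac, PRX Quantum **2**, 020321 (2021).

[8] T. E. O'Brien et al., PRX Quantum **2**, 020317 (2021).

[9] B. F. Schiffer, D. van Vreumingen, J. Tura and S. Polla, arXiv:2307.10358.

[10] S. N. Filippov, T. Tufarelli, S. Knecht and G. García-Pérez, arXiv:2612.16619.

[11] M. Urbanek et al., Phys. Rev. Lett. **127**, 270502 (2021).

[12] M. C. Tran, Y. Su, D. Carney and J. M. Taylor, PRX Quantum **2**, 010323 (2021).

[13] G. Bodenhausen, H. Kogler and R. R. Ernst, J. Magn. Reson. **58**, 370 (1984); J. Helsen et al., npj Quantum Inf. **5**, 71 (2019).

[14] G. Chiribella and H. Kristjánsson, Proc. R. Soc. A **475**, 20180903 (2019).

[15] O. Kaikov, T. Saporiti, V. Sazonov and M. Tamaazousti, arXiv:2407.09224.

[16] T. Angelides et al., npj Quantum Inf. **11**, 6 (2025).

[17] S. Beigi, arXiv:2105.00462.

[18] T. O'Leary, D. J. Egger and D. Jaksch, arXiv:2607.01072; see also Z. Cai, npj Quantum Inf. **7**, 80 (2021).

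[19] S. N. Filippov, S. Maniscalco and G. García-Pérez, arXiv:2403.13542.
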